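\documentclass[11pt]{article}
\usepackage[parfill]{parskip}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,csquotes}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cost}[1]{\mathbf{COST}[#1]}
\newcommand{\Aux}[1]{\mathbf{AUX}[#1]}

\title{The $K$-Location Facility Location Problem:\\ Below the Factor $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $K$-location facility location problem of Candogan and Feng, every individual has $K$ locations and is served through whichever is closest to an open facility. For $K=2$ they obtained the approximation ratio $2.497$, and no constant below $K$ is possible under the unique games conjecture. We give a polynomial-time algorithm whose ratio on $n$ locations is $2-\Omega(1/\sqrt{\log n})$ for $K=2$, matching the best known ratio for the special case of vertex cover, and $K-\Omega(1/\log n)$ for every fixed $K\ge3$. We also study the trade-off between the factors lost on opening costs and on connection costs. For $K\ge8$ we determine it completely: the pair $(\gamma,1+2e^{-\gamma})$ is achievable for every $\gamma\ge K$, and known hardness results exclude anything better. For $2\le K\le7$ we prove the same outside a short interval starting at $\gamma=K$, and we give a weaker guarantee at $\gamma=K$ itself.
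\end{abstract}

\section{Introduction}

A customer who commutes can use a store near her home or a store near her office. A planner who knows both places can therefore serve her with fewer facilities. \citet{CF23} modeled this as the \emph{$K$-location facility location problem} ($K$-LFLP), in which each individual has $K$ locations in a metric space and pays the smallest distance from one of them to an open facility.

Their main theorem gives the ratio $2.497$ for $K=2$. For larger $K$ they obtain $3.538, 4.58, 5.611,\dots$, and $1.059K$ for $K\ge21$. They also observe that the problem contains vertex cover in $K$-uniform hypergraphs, so that the ratio $K-\epsilon$ is UG-hard. A later version of their paper carries a title announcing a greedy algorithm with optimal approximation. We have not had access to its text. We therefore treat the ratio $K$ as known and claim no credit for it.

The ratio $K$ leaves two questions. Vertex cover has algorithms with ratio $K-o(1)$; does the $K$-LFLP? And the hard instances have no connection cost; how much must be lost on connection costs? This paper addresses both, and progress on the second is what lets us answer the first.

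\subsection{Our contributions and techniques}

Throughout, $K\ge2$ is fixed and $n$ is the number of locations.

\begin{displayquote}
\emph{\textbf{(Main Result)} The $K$-LFLP has a randomized polynomial-time algorithm with approximation ratio $2-\Omega(1/\sqrt{\log n})$ for $K=2$, and $K-\Omega(1/\log n)$ for $K\ge3$ (Theorem~\ref{thm:main}).}
\end{displayquote}

For $K=2$ this matches the bound of \citet{Kar09}, the best we know for vertex cover. For $K\ge3$ the saving is within a factor $O(\log\log n)$ of that of \citet{Hal02} for hypergraph vertex cover.

Call an algorithm a $(\gamma_f,\gamma_c)$-approximation if it loses the factor $\gamma_f$ on opening costs and $\gamma_c$ on connection costs. Our algorithm returns the better of two solutions.

\paragraph{Spectral rounding.}
The first solution is a $(2,15/8)$-approximation for $K=2$ and a $(K,1+\frac{2}{K+1})$-approximation for $K\ge3$ (Theorem~\ref{thm:spectral}). We scale a fractional solution by $K$, and then repeatedly open a random facility and delete the facilities near it. The facility is drawn from the Perron vector of a proximity graph. Under this choice the \emph{odds} of serving an individual add up over her locations, however these locations are correlated.

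\paragraph{An auxiliary covering program.}
The second solution is a $(K-o(1),39)$-approximation. We show that all but $1/2$ of the factor $K$ on opening costs can be charged to the linear program. The rest is charged to a Boolean covering program with penalties, to which techniques for vertex cover apply.

\paragraph{The optimal trade-off.}
Known hardness results force $\gamma_f\ge K$ and $\gamma_c\ge1+2e^{-\gamma_f}$ (Proposition~\ref{prop:hard}). The best statement one can hope for is thus a $(\gamma,1+2e^{-\gamma})$-approximation for every $\gamma\ge K$. We prove this for all $K\ge8$. For smaller $K$ we prove it in the ranges of Table~\ref{tab:range} (Theorem~\ref{thm:tradeoff}). We do not settle the six remaining intervals. In particular, at $K=\gamma=2$ the best connection factor is only located between $1+2e^{-2}\approx1.271$ and $15/8$.

\begin{table}[ht]
\centering
\caption{Values of $\gamma$ for which we obtain the optimal pair $(\gamma,1+2e^{-\gamma})$.}
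\label{tab:range}
\begin{tabular}{cccccccc}
\toprule
$K$ & 2 & 3 & 4 & 5 & 6 & 7 & $\ge8$\\
\midrule
$\gamma$ at least & 2.65 & 3.38 & 4.2 & 5.1 & 6.05 & 7.02 & $K$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:spectral} presents the Spectral Rounding Algorithm, and Section~\ref{sec:main} proves the main result. Section~\ref{sec:tradeoff} treats the trade-off. The hardness reductions and two scalar inequalities are in the appendix.

\subsection{Further related work}

For $K=1$, \citet{CS03} introduced clustered randomized rounding. \citet{BA10} obtained the pair $(\gamma,1+2e^{-\gamma})$ for $\gamma\ge1.68$, and \citet{Li13} obtained the ratio $1.488$. The lower bounds are due to \citet{GK99} and \citet{JMS02}. Recently \citet{BGH26a} introduced iterative randomized rounding. Building on it, \citet{OAI26a} announced the factor $1+2/e+\epsilon$ for $k$-median, and \citet{HMM26} reached the threshold $1.463\ldots$ for facility location. We do not use these results.

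Section~\ref{sec:spectral} is a variant of the rounding of \citet{BGH26a}. The filtering and the nearest-neighbor forest in Section~\ref{sec:main} follow \citet{CGTS02}. Our treatment of the covering program uses roof duality \citep{HHS84}, the algorithm of \citet{ACMM05}, and Gaussian rounding in the spirit of \citet{Hal02}. The paired bundles in Section~\ref{sec:tradeoff} come from \citet{CL12}; \citet{BGH26b} also use them for clients whose distances are nearly uniform. A proof of the unique games conjecture has been announced \citep{OAI26b}, but we keep it as an explicit hypothesis.

\section{Preliminaries}
\label{sec:prelim}

An instance consists of a metric space $([n],d)$, opening costs $f_i\ge0$, and a nonempty list $E$ of individuals. Individual $j$ has a weight $\tau_j>0$ and locations $j_1,\dots,j_K\in[n]$. All data are rational. Write $d(j,i)=\min_k d(j_k,i)$ and $d(j,S)=\min_{i\in S}d(j,i)$, and let $B(v,r)$ be the closed ball of radius $r$ around location $v$. The cost of a nonempty set $S\subseteq[n]$ is
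\[
\Cost{S}=F(S)+C(S),\qquad F(S)=\sum_{i\in S}f_i,\qquad C(S)=\sum_{j\in E}\tau_j\,d(j,S).
\]

\paragraph{Approximation.}
A \emph{$(\gamma_f,\gamma_c)$-approximation} is a polynomial-time algorithm whose output satisfies $\E\,\Cost{S}\le\gamma_fF(S^*)+\gamma_cC(S^*)$ for every nonempty $S^*\subseteq[n]$. Its approximation ratio is at most $\max\{\gamma_f,\gamma_c\}$. The following limits are known; see Appendix~\ref{apx:hard}.

\begin{proposition}
\label{prop:hard}
Suppose the $K$-LFLP has a deterministic $(\gamma_f,\gamma_c)$-approximation for constants $\gamma_f,\gamma_c$. Then
\begin{enumerate}
\item[(i)] $\gamma_f\ge K$, assuming the unique games conjecture and $\mathrm P\ne\mathrm{NP}$;
\item[(ii)] $\gamma_c\ge1+2e^{-\gamma_f}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.
\end{enumerate}
\end{proposition}

\paragraph{Fractional solutions.}
A \emph{fractional solution} is a pair $(x,y)$ with $0\le x_{ji}\le y_i\le1$ and $\sum_ix_{ji}=1$ for every $j$. Define
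\[
F=\sum_if_iy_i,\qquad q_j(r)=\sum_{i:\,d(j,i)>r}x_{ji},\qquad
C_j=\sum_ix_{ji}d(j,i)=\int_0^\infty q_j(r)\,dr,\qquad C=\sum_j\tau_jC_j .
\]
For a vector $y$ and a set $A$, let $y(A)=\sum_{i\in A}y_i$. We often use that
\begin{equation}
\label{eq:mass}
y(A_j(r))\ge1-q_j(r),\qquad\text{where } A_j(r)=\bigcup_{k}B(j_k,r).
\end{equation}
Linear programming finds a fractional solution that minimizes $\gamma_fF+\gamma_cC$. For a $(\gamma_f,\gamma_c)$-approximation it thus suffices to round any fractional solution at expected cost at most $\gamma_fF+\gamma_cC$.

\section{The Spectral Rounding Algorithm}
\label{sec:spectral}

In this section we keep the factor $K$ on opening costs and bring the factor on connection costs below $2$.

\begin{theorem}
\label{thm:spectral}
The $K$-LFLP has a deterministic $(K,c_K)$-approximation, where $c_2=15/8$ and $c_K=1+\frac2{K+1}$ for $K\ge3$.
\end{theorem}

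\paragraph{Overview of the algorithm.}
Let $z=Ky$. We maintain a set $S$ of open facilities and a set $U$ of undecided ones, with $0<z_i<1$ on $U$. Suppose $z(U)\ge1$. List the ordered pairs $(h,i)$ of distinct elements of $U$ by nondecreasing distance. Start with the identity matrix $\kappa$ on $U$, and raise the entries $\kappa_{hi}$ continuously from $0$ to $1$, one after another in this order. The spectral radius of the matrix $M_{ih}=z_i\kappa_{hi}$ then grows continuously from $\max_{i\in U}z_i<1$ to $z(U)\ge1$. Stop when it first equals $1$. By the Perron--Frobenius theorem there is a probability vector $p$ on $U$ with
\begin{equation}
\label{eq:perron}
p_i=z_i\sum_{h\in U}p_h\kappa_{hi}\qquad(i\in U).
\end{equation}
If $t$ is the distance of the last pair raised, then
\begin{equation}
\label{eq:threshold}
\kappa_{hi}=1\text{ when }d(h,i)<t,\qquad \kappa_{hi}=0\text{ when }d(h,i)>t.
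\end{equation}
All of this is computable in polynomial time. The spectral radius is below $1$ exactly when $I-M$ has a nonnegative inverse. The last entry raised is rational, because $\det(I-M)$ is affine in it.

\begin{algorithm}[ht]
\caption{Spectral Rounding Algorithm}
\label{alg:spectral}
$z\gets Ky$, \ $S\gets\{i:z_i\ge1\}$, \ $U\gets\{i:0<z_i<1\}$\;
\While{$z(U)\ge1$}{
compute $\kappa$ and $p$ as above\;
draw $h$ from $p$ and, independently, $u$ uniformly from $(0,1)$\;
$R\gets\{i\in U:\kappa_{hi}\ge u\}$, \ $S\gets S\cup\{h\}$, \ $U\gets U\setminus R$\;
}
add at most one facility of $U$ to $S$, choosing $i$ with probability $z_i$\;
\Return $S$\;
\end{algorithm}

Since $h\in R$, there are at most $n$ rounds. By \eqref{eq:perron}, every round satisfies
\begin{equation}
\label{eq:balance}
\Pr[h=i]=z_i\Pr[i\in R]\qquad(i\in U).
\end{equation}
Hence $\one[i\in S]+z_i\one[i\in U]$ is a martingale, and facility $i$ opens with probability at most $Ky_i$.

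\paragraph{Connection to iterative randomized rounding.}
Identity \eqref{eq:balance} is also the basis of the algorithm of \citet{BGH26a}. They draw $h$ in proportion to $z_h$ and give each facility its own deletion radius. We use a single radius $t$ and adjust the law of $h$. This yields the following bound.

\begin{lemma}
\label{lem:tail}
Define $g(q,q')=\bigl(1+K(1-q)+K(1-q')^2/q'\bigr)^{-1}$, with $g(q,0)=0$. For every individual $j$ and every $s\ge0$, the output of Algorithm~\ref{alg:spectral} satisfies
\[
\Pr[d(j,S)>s]\le g\bigl(q_j(s),q_j(s/3)\bigr).
\]
\end{lemma}

\begin{proof}
Let $A=A_j(s)$. Partition $A_j(s/3)$ into sets $I_k\subseteq B(j_k,s/3)$ for $k=1,\dots,K$, and let $I_0=A\setminus A_j(s/3)$. In a state $(S,U)$ put $m_k=z(I_k\cap U)$. Define $\Phi=0$ if $S$ meets $A$ or if $m_k\ge1$ for some $k\ge1$. Otherwise define
\[
\Phi=\frac1{1+\sum_{k=0}^Ko_k},\qquad o_0=m_0,\qquad o_k=\frac{m_k}{1-m_k}\quad(k\ge1).
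\]

\emph{Step 1: $\Phi$ is a supermartingale.}
Consider a round, and mark values after it with a prime. We may assume that $S\cap A=\emptyset$ before the round. By \eqref{eq:threshold} and the triangle inequality, there are two cases.
\begin{itemize}
\item[(a)] If $t\le2s/3$, then $R$ meets $I_1\cup\dots\cup I_K$ only when $h\in A$.
\item[(b)] If $t>2s/3$, then for $k\ge1$, $h\in I_k$ implies $R\supseteq I_k\cap U$.
\end{itemize}

Suppose first that $m_k\ge1$ for some $k\ge1$. In case (b), identity \eqref{eq:balance} gives
\[
\Pr[h\in I_k]=\E\,z(R\cap I_k)=m_k\Pr[h\in I_k]+\E\bigl[z(R\cap I_k)\one[h\notin I_k]\bigr],
\]
so the last expectation is zero. In both cases, then, almost surely $h\in A$ or $m_k'=m_k$. Thus $\Phi'=0$.

Now suppose that $m_k<1$ for all $k\ge1$. Set $w_i=1$ on $I_0$ and $w_i=0$ outside $A$. On $I_k$ with $k\ge1$, set $w_i=0$ in case (a) and $w_i=1/(1-m_k)$ in case (b). We claim that
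\begin{equation}
\label{eq:step}
\Phi'\le\Phi\cdot\Bigl(1+\sum_{i\in R}z_iw_i-w_h\Bigr).
\end{equation}
By \eqref{eq:balance} the bracket has expectation $1$, so the claim gives $\E\,\Phi'\le\Phi$.

If $h\in A$, then $\Phi'=0$ and we need the bracket to be nonnegative. This is clear when $w_h\le1$. Otherwise we are in case (b) with $h\in I_k$, and the bracket is at least $1+\frac{m_k}{1-m_k}-\frac1{1-m_k}=0$.

If $h\notin A$, put $b_k=\sum_{i\in R\cap I_k}z_iw_i$. Then $o_0=o_0'+b_0$. For $k\ge1$ we have $1+o_k=(1+o_k')(1+b_k)$. Indeed, in case (a) the set $I_k$ is untouched, and in case (b) we have $1+b_k=(1-m_k')/(1-m_k)$. Therefore $1+\sum_ko_k\le(1+\sum_ko_k')(1+\sum_kb_k)$, which is \eqref{eq:step}.

\emph{Step 2: the final value.}
Suppose the loop ends with $S\cap A=\emptyset$, and let $m=\sum_{k=0}^Km_k<1$. The last step misses $A$ with probability $1-m$. This is at most $\Phi$, since $\frac1{1-m}=1+\sum_k\frac{m_k}{1-m}\ge1+\sum_ko_k$. So $\Pr[d(j,S)>s]$ is at most the initial value of $\Phi$.

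\emph{Step 3: the initial value.}
Assume it is positive, and let $q=q_j(s)$ and $q'=q_j(s/3)$. By \eqref{eq:mass}, we have $\sum_{k=0}^Km_k\ge K(1-q)$, and the average of $m_1,\dots,m_K$ is at least $1-q'$. In particular $q'>0$. As $m^2/(1-m)$ is convex and increasing on $[0,1)$,
\[
\sum_{k=0}^Ko_k=\sum_{k=0}^Km_k+\sum_{k=1}^K\frac{m_k^2}{1-m_k}\ge K(1-q)+\frac{K(1-q')^2}{q'}.\qedhere
\]
\end{proof}

We also need a scalar inequality, whose proof is in Appendix~\ref{apx:scalar}.

\begin{lemma}
\label{lem:scalar}
For $q\in[0,1]$ we have $g(q,1)-g(0,1)+3g(0,q)\le c_Kq$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
The function $u\mapsto\frac1{u-Kq}-\frac1u$ is nonincreasing for $u\ge K+1$. Hence $g(q,q')\le g(q,1)-g(0,1)+g(0,q')$. Integrating Lemma~\ref{lem:tail} over $s$ gives
\[
\E\,d(j,S)\le\int_0^\infty\bigl(g(q_j(r),1)-g(0,1)+3g(0,q_j(r))\bigr)\,dr\le c_KC_j .
\]
Thus $\E\,\Cost{S}\le KF+c_KC$. To derandomize, write $\Phi_{j,s}$ for the potential above. The quantity
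$F(S)+\sum_{i\in U}f_iz_i+\sum_j\tau_j\int_0^\infty\Phi_{j,s}\,ds$
is a computable supermartingale that starts at no more than $KF+c_KC$. Each round has at most $2n$ outcomes, and we take one that does not increase this quantity. In the last step we take the cheapest outcome.
\end{proof}

\section{Obtaining a Ratio Below $K$ via an Auxiliary Covering Program}
\label{sec:main}

We now prove the main result.

\begin{theorem}
\label{thm:main}
The $K$-LFLP has a randomized polynomial-time algorithm whose expected cost is at most $K-\Omega(1/\log n)$ times the optimum. For $K=2$ the factor is $2-\Omega(1/\sqrt{\log n})$.
\end{theorem}

Section~\ref{sec:aux} reduces the problem to a covering program. Section~\ref{sec:solve} approximates that program and completes the proof.

\subsection{Construction of the auxiliary program}
\label{sec:aux}

Fix a fractional solution and let $\mu=1/(2K-1)$. For $\sigma\in(0,1]$, let $r_v(\sigma)$ be the least $r\ge0$ with $y(B(v,r))\ge\sigma$, and write $r_v=r_v(\mu)$.

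Scan the locations by nondecreasing $r_v$. Make $v$ a \emph{center} if $d(v,c)>2r_v$ for all earlier centers $c$. Then every $v$ has a center $c(v)$ with $d(v,c(v))\le2r_v$, and distinct centers satisfy $d(c,c')>2\max\{r_c,r_{c'}\}$. Let $L_c$ be half the distance from $c$ to the nearest other center, or $\infty$ if there is none. The \emph{regions} $V_c=\{i:d(c,i)<L_c\}$ are disjoint, and $r_c<L_c$.

For $T\subseteq[n]$ define
\[
\ell_c(T)=\min\{L_c,d(c,T)\},\qquad \bar r_j=\max_kr_{j_k},\qquad
\pi_j(T)=\Bigl(\min_k\ell_{c(j_k)}(T)-2\bar r_j\Bigr)^+ ,
\]
where $d(c,\emptyset)=\infty$. The auxiliary program minimizes
\[
\Aux{T}=F(T)+6\sum_j\tau_j\pi_j(T).
\]
Since $\ell_{c(j_k)}(S^*)\le2\bar r_j+d(j_k,S^*)$, every nonempty $S^*$ satisfies
\begin{equation}
\label{eq:pi}
\pi_j(S^*)\le d(j,S^*).
\end{equation}

\begin{lemma}
\label{lem:reduction}
Given $T$, one can sample in polynomial time a set $S$ with
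\[
\E\,\Cost{S}\le\Bigl(K-\frac12\Bigr)F+33\,C+\frac{\Aux{T}}{2K}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the rounding.}
Join each center to its nearest other center, breaking ties by a fixed order on pairs. The resulting graph is a forest. Color it properly with two colors, pick one color at random, and call the centers of that color \emph{guards}. Independently, draw $\sigma$ uniformly from $[\mu,2\mu]$. Note that $\Pr[\sigma>1/K]=1/K$. Open facilities as follows.
\begin{itemize}
\item A guard $c$ opens the cheapest facility in $B(c,r_c)$.
\item Any other center $c$ opens the cheapest facility in $B(c,r_c(\sigma))$, provided that $r_c(\sigma)<L_c$.
\item If $\sigma>1/K$, every center $c$ that is not a guard also opens $T\cap V_c$.
\end{itemize}

\emph{Step 2: opening cost.}
Let $W_c(u)$ be the least opening cost in $B(c,r_c(u))$ if $r_c(u)<L_c$, and $0$ otherwise. This function is nonincreasing. List $V_c$ by distance from $c$, giving facility $i$ an interval of length $y_i$. The facility whose interval contains $u$ lies in $B(c,r_c(u))$, so $\int_0^{2\mu}W_c\le\sum_{i\in V_c}f_iy_i$. Therefore
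\[
\E\,F(S)\le\sum_c\Bigl(\frac{W_c(\mu)}2+\frac1{2\mu}\int_\mu^{2\mu}W_c\Bigr)+\frac{F(T)}{2K}
\le\frac{F}{2\mu}+\frac{F(T)}{2K},
\]
and $1/(2\mu)=K-\frac12$.

\emph{Step 3: three distance bounds.}
We claim the following.
\begin{enumerate}
\item[(i)] Every center $c$ has $d(c,S)\le3L_c$.
\item[(ii)] If $y(B(v,r))\ge\sigma$, then $d(v,S)\le11r$.
\item[(iii)] If $\sigma>1/K$, then $d(j,S)\le8\bar r_j+3\pi_j(T)$.
\end{enumerate}
For (i), assume $L_c<\infty$ and let $c'$ be the nearest center chosen by $c$. One of $c,c'$ is a guard, $d(c,c')=2L_c$, and $r_c,r_{c'}<L_c$.

For (ii), the center $c=c(v)$ is within $2r$ of $v$, so $r_c\le r_c(\sigma)\le3r$. If $3r<L_c$, then $c$ opens a facility within $3r$ of itself. Otherwise (i) gives $d(c,S)\le9r$.

For (iii), let $c=c(j_k)$ minimize $\ell_c(T)$. If $c$ is a guard, then $d(c,S)\le r_c\le3\bar r_j$. If not, then $d(c,S)\le3\ell_c(T)\le6\bar r_j+3\pi_j(T)$, by the third rule when $T$ meets $V_c$ and by (i) otherwise. Now add $d(j_k,c)\le2\bar r_j$.

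\emph{Step 4: connection cost.}
Let $m(r)=\max_ky(B(j_k,r))$. By (ii), $d(j,S)>11r$ implies $\sigma>m(r)$.

If $r<\bar r_j$, one of the $K$ balls has mass below $\mu$. Then \eqref{eq:mass} gives
\[
m(r)\ge\frac{1-\mu-q_j(r)}{K-1}=2\mu-\frac{q_j(r)}{K-1},
\]
so $\Pr[\sigma>m(r)]\le3q_j(r)$. For every $r$ we have $m(r)\ge(1-q_j(r))/K$, so $\Pr[m(r)<\sigma\le1/K]\le2q_j(r)$. Using the first bound for $r<\bar r_j$, the second for $r\ge\bar r_j$, and then (iii), we get
\begin{align*}
\E\,d(j,S)=11\int_0^\infty\Pr[d(j,S)>11r]\,dr
&\le33C_j+\E\bigl[(d(j,S)-11\bar r_j)^+\one[\sigma>1/K]\bigr]\\
&\le33C_j+\frac{3\pi_j(T)}K .
\end{align*}
Summing over $j$ and adding Step 2 proves the lemma.
\end{proof}

\subsection{Approximating the auxiliary program}
\label{sec:solve}

\begin{lemma}
\label{lem:aux}
There is $\delta\in(0,1]$, with $\delta=\Omega(1/\log n)$ in general and $\delta=\Omega(1/\sqrt{\log n})$ for $K=2$, for which the following holds. One can sample in polynomial time a set $T$ such that, for every nonempty $S^*$,
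\[
\E\,\Aux{T}\le(K-\delta)F(S^*)+24\,C(S^*).
\]
\end{lemma}

For $K=2$ we use the following result on Min 2CNF Deletion.

\begin{theorem}[\citealp{ACMM05}]
\label{thm:acmm}
Given clauses of at most two literals over $N$ variables, with nonnegative weights, a randomized polynomial-time algorithm finds, with probability at least $1/2$, an assignment whose violated weight is at most $\beta=O(\sqrt{\log N})$ times the minimum.\footnote{Weights reduce to repeated clauses at the loss of a constant factor. Guess the largest weight that an optimum violates, then truncate and round the weights to a polynomial range.}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
If there is only one center, the best singleton $T$ is optimal and \eqref{eq:pi} suffices. So assume that all $L_c$ are finite.

\emph{Step 1: a Boolean formulation.}
Order each region by distance from its center. Write $a\preceq b$ if $a$ and $b$ are in the same region and $a$ comes no later than $b$. Give each facility $a$ in a region a variable $X_a\in\{0,1\}$. Call $X$ \emph{monotone} if $X_a\le X_b$ whenever $a\preceq b$. Let $\hat f_b=\min_{a\preceq b}f_a$. Put $w_b=\hat f_b-\hat f_{b'}\ge0$ if $b'$ is the successor of $b$, and $w_b=\hat f_b$ if $b$ is last in its region.

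For $0\le\rho<L_c$, let $a(c,\rho)$ be the last facility of $V_c$ within distance $\rho$ of $c$. Define
\[
P(X)=6\sum_j\tau_j\int_{2\bar r_j\le\rho<\min_kL_{c(j_k)}}\ \prod_{k=1}^K\bigl(1-X_{a(c(j_k),\rho)}\bigr)\,d\rho
=\sum_Jp_J\prod_{a\in J}(1-X_a).
\]
Here $J$ ranges over at most $n^K$ tuples of length $K$, with repetitions allowed, and $p_J\ge0$. Let $Q(X)=w\cdot X+P(X)$.

Given a monotone $X$, take in each region the first $b$ with $X_b=1$, if there is one, and put the cheapest $a\preceq b$ into $T$. Then $\Aux{T}\le Q(X)$. Conversely, let $X^*_b=1$ exactly when $S^*$ contains some $a\preceq b$. Then $w\cdot X^*\le F(S^*)$, and $P(X^*)\le6C(S^*)$ by \eqref{eq:pi}. It therefore suffices to sample a monotone $X$ such that, for every monotone $X^*$,
\begin{equation}
\label{eq:goal}
\E\,Q(X)\le(K-\delta)\,w\cdot X^*+4P(X^*).
\end{equation}

\emph{Step 2: the case $K=2$.}
Let $Q^*$ be the minimum of $Q$ over monotone $X$. Let $V\le Q^*$ be the minimum of $w\cdot u+\sum p_{ab}(1-u_a-u_b)^+$ over monotone vectors $u$ with entries in $[0,1]$. Round an optimal $u$ at a threshold uniform in $(0,1/2)$. Then $X_a=1$ with probability at most $2u_a$, and $X_a=X_b=0$ with probability at most $(1-u_a-u_b)^+$. So the best threshold gives a monotone $X'$ with $Q(X')\le2V$.

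By linear programming duality, we can compute multipliers $0\le\lambda_{ab}\le p_{ab}$ such that the affine function $\mathcal L(X)=w\cdot X+\sum\lambda_{ab}(1-X_a-X_b)$ is at least $V$ on all monotone $X$. We have the identity
\[
Q(X)-V=(\mathcal L(X)-V)+\sum\lambda_{ab}X_aX_b+\sum(p_{ab}-\lambda_{ab})(1-X_a)(1-X_b).
\]
In each region, a monotone $X$ is determined by the position of its first $1$, if any. Hence $\mathcal L(X)-V$ is a sum over regions of functions of these positions. After shifting constants, we may take all these functions to be nonnegative. The indicator of a position is a product of at most two literals.

So on monotone assignments, $Q-V$ is the violated weight of a 2CNF formula with nonnegative weights. Monotonicity can be enforced by further clauses of prohibitive weight. With probability at least $1/2$, Theorem~\ref{thm:acmm} gives a monotone $X''$ with $Q(X'')\le V+\beta(Q^*-V)$, where $\beta\ge1$. In that case
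\[
\min\{Q(X'),Q(X'')\}\le\frac{(\beta-1)Q(X')+2Q(X'')}{\beta+1}\le\frac{2\beta}{\beta+1}\,Q^*.
\]
Otherwise we still have $Q(X')\le2Q^*$. This proves \eqref{eq:goal} with $\delta=1/(\beta+1)$.

\emph{Step 3: a semidefinite relaxation for general $K$.}
Take a unit vector $v_0$, vectors $v_a$ with $u_a:=\langle v_a,v_0\rangle=\|v_a\|^2$, and scalars $z_J\ge0$. Minimize $(K-\delta)\,w\cdot u+4\sum_Jp_Jz_J$ subject to
\[
\|v_b-v_a\|^2\le u_b-u_a\quad(a\preceq b),\qquad
\Bigl\|\sum_{a\in J}v_a-v_0\Bigr\|^2\le K\Bigl(\sum_{a\in J}u_a-1+2z_J\Bigr)\quad(\text{all }J).
\]
The point $v_a=X_a^*v_0$, $z_J=\prod_{a\in J}(1-X_a^*)$ is feasible. So the optimum is at most the right side of \eqref{eq:goal}. As usual, the arbitrarily small error in solving the program is absorbed into $\delta$. Set
\[
\Lambda=\sqrt{2\ln(24n^K)},\qquad \eta=\frac1{30\sqrt K\Lambda^2},\qquad \zeta=\frac{\eta^2\Lambda^2}4,\qquad \delta=\frac1{900\Lambda^2}.
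\]

Draw a standard Gaussian vector $G$ in the orthogonal complement of $v_0$. Accept it if $|\langle G,v\rangle|\le\Lambda\|v\|$ for each of the vectors $v_a$, $v_b-v_a$ and $\sum_{a\in J}v_a-v_0$; otherwise draw again. There are at most $3n^K$ such vectors, so a draw is rejected with probability at most $1/4$. The law of the accepted $G$ is symmetric. Put $\xi_a=u_a+\eta\langle G,v_a\rangle$. Since $s-\alpha\sqrt s\ge-\alpha^2/4$ for all $s,\alpha\ge0$, the constraints imply
\begin{equation}
\label{eq:xi}
\xi_a\le\xi_b+\zeta\quad(a\preceq b),\qquad \sum_{a\in J}\xi_a\ge1-2z_J-K\zeta .
\end{equation}
Draw $\nu$ uniformly from $[\frac1{2K},\frac1K]$. Set $X_b=1$ exactly when $\xi_a+\zeta\ge\nu$ for some $a\preceq b$. This $X$ is monotone.

\emph{Step 4: analysis of the Gaussian rounding.}
By \eqref{eq:xi}, each $J$ contains an $a$ with $\xi_a+\zeta\ge(1-2z_J)/K$. So $X$ vanishes on $J$ with probability at most $4z_J$. It remains to show that $\Pr[X_b=1]\le(K-\delta)u_b$.

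Let $\varphi(s)=\min\{1,(2Ks-1)^+\}$. By \eqref{eq:xi}, $\Pr[X_b=1]\le\E\,\varphi(\xi_b+2\zeta)$. If $Ku_b\ge3/2$, this is at most $1\le\frac23Ku_b$. Otherwise $K|\xi_b-u_b|\le K\eta\Lambda\sqrt{u_b}\le1/24$, and also $2K\zeta\le1/24$. So if $Ku_b\le2/3$, the probability is at most $(2Ku_b-\frac56)^+\le\frac34Ku_b$.

Finally let $2/3\le Ku_b\le3/2$. Then $K\xi_b\ge1/2$, so $\varphi(\xi_b)=K\xi_b-|K\xi_b-1|$. Before conditioning, $\langle G,v_b\rangle$ is normal with variance $u_b(1-u_b)\ge1/(6K)$. Its absolute value exceeds half a standard deviation with probability above $0.61$, and hence with probability above $1/3$ after conditioning. Thus $\E|\langle G,v_b\rangle|\ge1/(15\sqrt K)$. By symmetry, $\E\,\xi_b=u_b$ and $\E|K\xi_b-1|\ge K\eta\,\E|\langle G,v_b\rangle|$. As $\varphi$ is $2K$-Lipschitz,
\[
\Pr[X_b=1]\le Ku_b-\frac{\eta\sqrt K}{15}+4K\zeta=Ku_b-\delta\le(K-\delta)u_b .
\]
This proves \eqref{eq:goal}.
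\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S^*$ be optimal. Take a fractional solution that minimizes $(K-\frac12)F+33C$. Lemmas~\ref{lem:reduction} and~\ref{lem:aux} give a solution of expected cost at most
\[
\Bigl(K-\frac\delta{2K}\Bigr)F(S^*)+39\,C(S^*).
\]
Theorem~\ref{thm:spectral} gives one of cost at most $KF(S^*)+\frac{15}8C(S^*)$. Return the cheaper one. Averaging the two bounds with weights $1/400$ and $399/400$ shows that its expected cost is at most
\[
\Bigl(K-\frac\delta{800K}\Bigr)F(S^*)+1.97\,C(S^*)\le\Bigl(K-\frac\delta{800K}\Bigr)\Cost{S^*}.\qedhere
\]
\end{proof}

\section{The Optimal Trade-off Between Opening and Connection Costs}
\label{sec:tradeoff}

In this section we match the lower bounds of Proposition~\ref{prop:hard}.

\begin{theorem}
\label{thm:tradeoff}
Fix a rational $\gamma\ge K$. The $K$-LFLP has a deterministic $(\gamma,1+2e^{-\gamma})$-approximation if
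\[
\text{(i) }\ \gamma(1-e^{-K})\ge K(1+2e^{-\gamma}),\qquad\text{or}\qquad\text{(ii) }\ \gamma\ge8 .
\]
\end{theorem}

Condition (i) is monotone in $\gamma$ and holds at the values in Table~\ref{tab:range} for $K\le7$. That case follows the clustering argument of \citet{CS03}. It cannot reach $\gamma=K$, where all $K$ locations of an individual may have slightly less than one unit of mass nearby. For (ii) we let clusters start with mass $0.7$. Such a cluster may open nothing. We show that an individual either meets many clusters, so that one of them is likely to open, or has large overlaps with a few, which makes up for the risk.

\paragraph{Overview of the algorithm.}
Let $\theta=1$ in case (i) and $\theta=0.7$ in case (ii). Give facility $i$ the mass $z_i=\gamma y_i$, which may be split into colocated pieces. All mass is initially \emph{free}. Let time $t$ increase from $0$. At each time, apply the following events until none is possible.
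\begin{itemize}
\item[] \textbf{Event (a).} Some ball $B(c,t)$ has free mass at least $\theta$. Move exactly $\theta$ of it into a new \emph{active bundle} with center $c$.
\item[] \textbf{Event (b).} An active bundle has center $c$, and $B(c,t)$ has free mass. Move as much of it as possible into the bundle, up to a total mass of $1$.
\item[] \textbf{Event (c).} Two active bundles have centers within distance $2t$. \emph{Pair} them.
\end{itemize}
A bundle stops being active as soon as it is paired or has mass $1$. Events occur only at times $d(u,v)$ and $d(u,v)/2$, and there are at most $\gamma n/\theta$ bundles. So the process takes polynomial time.

At the end, round the following objects independently. A free piece opens with probability equal to its mass. An unpaired bundle is \emph{selected} with probability equal to its mass. In a pair with masses $m$ and $m'$, we select only the first bundle, only the second, or both, with probabilities $1-m'$, $1-m$ and $m+m'-1$. Each selected bundle opens one of its pieces, chosen in proportion to mass. Facility $i$ thus opens with probability at most $\gamma y_i$.

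For a bundle $D$ and a set $A$ of facilities, let $z(D\cap A)$ be the mass of $D$ located in $A$. Let $\omega(m)=(1-m)e^m$. This function decreases from $1$ to $0$ on $[0,1]$, is log-concave, and satisfies $\omega(m)\le e^{-m^2/2}$.

\begin{lemma}[Structural properties]
\label{lem:structure}
The output $S$ has the following properties.
\begin{enumerate}
\item[(i)] For every $A\subseteq[n]$, \ $\Pr[S\cap A=\emptyset]\le e^{-z(A)}\prod_D\omega(z(D\cap A))$.
\item[(ii)] At time $r$, every ball $B(v,r)$ has free mass below $\theta$. Every bundle that meets it at that time has mass at least $\theta$ in $B(v,3r)$.
\item[(iii)] If $z(B(v,r))\ge\theta$, then either $d(v,S)\le13r$ always holds, or all the mass of $B(v,r)$ lies in one bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The selections within a pair are negatively correlated, since $m+m'-1\le mm'$. So the probability is at most the product of $1-z(D\cap A)$ over all bundles and free pieces $D$. For a free piece, use $1-m\le e^{-m}$.

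(ii) The first claim holds because Event (a) does not apply. For the second, at time $r$ every bundle lies within distance $r$ of its center.

(iii) A bundle that is inactive at time $3r$ has mass $1$ or is paired. Either way, some facility always opens within $6r+3r=9r$ of its center. By (ii), some bundle $D$ meets $B(v,r)$ at time $r$, and its center $c$ is within $2r$ of $v$. If $D$ is inactive at time $3r$, we are done. Otherwise $B(v,r)\subseteq B(c,3r)$ has no free mass at time $3r$. Suppose another bundle $D'$ then holds part of this ball. Its center is within $4r$ of $v$, and so within $6r$ of $c$. As Event (c) does not apply, $D'$ is inactive. Hence $d(v,S)\le4r+9r$.
\end{proof}

The next lemma quantifies the choice between many bundles and large overlaps. Its proof is in Appendix~\ref{apx:overlap}.

\begin{lemma}
\label{lem:overlap}
Let $m_1,\dots,m_\ell\in[0,1]$ have sum at least $2.39$. Put $H_1=\prod_{a=1}^\ell\omega(m_a)$ and $H_2=\min\{H_1,\omega(0.7)^\ell\}$. Then $H_1+5H_2\le1$.
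\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Fix an individual $j$, and write $q=q_j$ and $A(s)=A_j(s)$. Let
\[
H(s)=e^{z(A(s))}\Pr[d(j,S)>s].
\]
By Lemma~\ref{lem:structure}(i), $H(s)\le\prod_D\omega(z(D\cap A(s)))\le1$. With \eqref{eq:mass} this gives
\begin{equation}
\label{eq:split}
e^\gamma\Pr[d(j,S)>s]\le e^{\gamma q(s)}H(s)\le e^{\gamma q(s)}-1+H(s).
\end{equation}
Let $q_0=1-K/\gamma$ in case (i) and $q_0=1/(100\gamma)$ in case (ii). Let $r_0$ be the least $r\ge0$ with $q(r)\le q_0$.

\emph{Step 1: bounding the integral of $H$.} We claim that
\begin{equation}
\label{eq:H}
\int_0^\infty H(s)\,ds\le3r_0+b\int_{r_0}^\infty q(r)\,dr,
\end{equation}
with $b=0$ in case (i) and $b=36$ in case (ii).

In case (i) we have $z(A(r_0))\ge K$, so some ball $B(j_k,r_0)$ has mass at least $1$. By Lemma~\ref{lem:structure}(ii), a bundle of mass $1$ lies in $A(3r_0)$. So $H(s)=0$ for $s\ge3r_0$.

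In case (ii), the mass of $A(r_0)$ that is in bundles at time $r_0$ is at least $\gamma-0.01-0.7K\ge0.3\gamma-0.01\ge2.39$. Let $m_1,\dots,m_\ell>0$ be its parts in the different bundles. Then $H(s)\le H_1$ for $s\ge r_0$. By Lemma~\ref{lem:structure}(ii), $H(s)\le H_2$ for $s\ge3r_0$. Lemma~\ref{lem:overlap} now gives
\[
\int_0^{13r_0}H(s)\,ds\le r_0(1+2H_1+10H_2)\le3r_0 .
\]
For $r\ge r_0$, some ball $B(j_k,r)$ has mass at least $\gamma(1-q(r))/K\ge1-q(r)\ge\theta$. By Lemma~\ref{lem:structure}(iii), $H(13r)\le\omega(1-q(r))\le e\,q(r)$. Since $13e<36$, this proves \eqref{eq:H}.

\emph{Step 2: comparison with the fractional cost.}
By \eqref{eq:split} and \eqref{eq:H},
\[
e^\gamma\,\E\,d(j,S)\le\int_0^{r_0}\bigl(e^{\gamma q(r)}+2\bigr)\,dr+\int_{r_0}^\infty\bigl(e^{\gamma q(r)}-1+b\,q(r)\bigr)\,dr .
\]
We show that both integrands are at most $(e^\gamma+2)q(r)$.

In the first integral $q(r)\in[q_0,1]$, so by convexity it suffices to check the two endpoints. At $1$ there is equality. At $q_0$ in case (i), the inequality is condition (i) rearranged. In case (ii) it reads $e^{0.01}+2\le(e^\gamma+2)/(100\gamma)$, and the right side exceeds $3.7$ for $\gamma\ge8$.

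In the second integral $q(r)\le q_0$. In case (i), use $e^{\gamma q}-1\le(e^\gamma-1)q$. In case (ii), the integrand is at most $(2\gamma+36)q\le e^\gamma q$.

Hence $\E\,d(j,S)\le(1+2e^{-\gamma})C_j$, while $\E\,F(S)\le\gamma F$. The rounded objects are independent, and each has polynomially many outcomes. So conditional expected costs can be computed exactly, and the method of conditional expectations makes the algorithm deterministic.
\end{proof}

\section{Conclusion and Future Directions}

Like vertex cover in $K$-uniform hypergraphs, the $K$-LFLP can be approximated strictly below the factor $K$. Moreover, a factor close to $K$ is needed only for opening costs. For $K\ge8$, the optimal connection factor that goes with the opening factor $K$ is $1+2e^{-K}$.

The main question left open is whether $(K,1+2e^{-K})$ is achievable for $2\le K\le7$, above all for $K=2$. We have not tried to optimize the constant $15/8$. A second question is whether the saving for $K\ge3$ can be raised to $\Omega(\log\log n/\log n)$, as is known for hypergraph vertex cover.

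\appendix

\section{Connection to Known Hardness Results}
\label{apx:hard}

We recall why Proposition~\ref{prop:hard} holds. For (i), following \citet{CF23}, take a $K$-uniform hypergraph. Make its vertices locations with unit opening costs and unit pairwise distances, and make its edges individuals of weight $1$. Any solution yields a vertex cover no larger than its cost, and a vertex cover has connection cost $0$. So a $(\gamma_f,\gamma_c)$-approximation approximates vertex cover within $\gamma_f$. Under the unique games conjecture, this is NP-hard for every constant $\gamma_f<K$ \citep{KR08}.

Statement (ii) is proved for metric facility location by \citet{JMS02}. That problem is the special case in which the $K$ locations of each individual coincide, and points that are not facilities have a prohibitive opening cost.

\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:scalar}}
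\label{apx:scalar}

The claim is trivial for $q=0$. For $q>0$, after division by $q$, it reads
\begin{equation}
\label{eq:scalar}
\frac{K}{(K+1)(K+1-Kq)}+\frac3{(K+1)q+K(1-q)^2}\le c_K .
\end{equation}

Let $K=2$. Clearing denominators turns \eqref{eq:scalar} into $22-155q+328q^2-180q^3\ge0$. With $v=q-\frac13$, this polynomial equals
\[
\tfrac19+\tfrac{11}3v+148v^2-180v^3 .
\]
For $0\le v\le\frac23$ it is positive because $180v\le120$. For $v<0$ the cubic term is positive, and the remaining quadratic has discriminant $(121-592)/9<0$.

Let $K\ge3$. Put $u=1-q$ and $D=(K+1)(1-u)+Ku^2$. The left side of \eqref{eq:scalar} equals
\[
\frac{K+3}{K+1}-\frac u{K+1}\left(\frac{K^2}{1+Ku}-\frac{3(K+1-Ku)}D\right).
\]
We have $(1+Ku)(K+1-Ku)\le(K+2)^2/4$ and $D\ge(K+1)(3K-1)/(4K)$. So the bracket is nonnegative whenever $3(K+2)^2\le K(K+1)(3K-1)$, which holds for $K\ge3$.\qed

\subsection{Proof of Lemma~\ref{lem:overlap}}
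\label{apx:overlap}

Necessarily $\ell\ge3$. Since $\omega$ is log-concave and decreasing, $H_1\le\omega(2.39/\ell)^\ell$. Also $\omega(0.7)<0.605$.

For $\ell=3$ we get $H_1<0.1$, so $H_1+5H_2\le6H_1<1$. For $\ell=4$ we get $H_1<0.29$ and $5H_2\le5\cdot0.605^4<0.67$.

For $\ell\ge5$, the bound $\omega(m)\le e^{-m^2/2}$ gives $H_1\le e^{-2.85/\ell}$. It thus suffices to show that
\[
5\ell\cdot0.605^\ell\le\ell\bigl(1-e^{-2.85/\ell}\bigr).
\]
For $\ell\ge5$ the left side decreases and the right side increases. At $\ell=5$ the inequality holds because $5\cdot0.605^5<0.41$ and $e^{-0.57}<0.57$.\qed

\end{document}
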